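\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\roots}{\Phi}
\newcommand{\sroots}{\Delta}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\br}{\,|\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Symmetric Cocycles on Root Systems:\\ a Short Proof of Acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knibbeler, Lombardo and Sanders proved that every symmetric $2$-cocycle on a root system is a coboundary, and integrated such cocycles by a recursion which yields models of Automorphic Lie Algebras. We give a short proof of their theorem, recursion included. The proof evaluates the cocycle identity twice and rests on one geometric fact: two distinct roots at an acute angle differ by a root. It needs no separate check that the recursion is consistent. It applies to coefficients in any abelian group, and also to non-reduced and generalised root systems.

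\bigskip
\noindent 17B22 Root systems;\\
17B65 Infinite-dimensional Lie (super)algebras
\end{abstract}

\section{Introduction: models and symmetric cocycles}
\label{sec:intro}

This paper aims to give a short proof that the symmetric second cohomology group $H^2_+(\roots,M)$ of a root system $\roots$ is trivial. This is the main theorem of Knibbeler, Lombardo and Sanders \cite[Theorem 6.4]{KLS}, and it has its origin in the study of Automorphic Lie Algebras \cite{LM}.

If each root vector $e_\alpha$ of a simple Lie algebra is multiplied by a power $\mathbb{I}^{\omega^1(\alpha)}$ of a variable $\mathbb{I}$, then the structure constant of $[e_\alpha,e_\beta]$ acquires a power of $\mathbb{I}$ with exponent
\[
\omega^1(\alpha)+\omega^1(\beta)-\omega^1(\alpha+\beta).
\]
For Automorphic Lie Algebras one meets the converse problem. The exponents in the structure constants are given, they form a symmetric $2$-cocycle, and one looks for a function $\omega^1$, called a \emph{model}, that produces them. The theorem states that a model exists and can be computed recursively. Cocycles on root systems have since been used in \cite{KLV,K25}, but we know of no proof of the theorem other than the original one.

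The mechanism of our proof is already visible in rank three.

\begin{Example}
The highest root of $A_3$ is a sum of two positive roots in two ways:
\[
(\alpha_1+\alpha_2)+\alpha_3=\alpha_1+(\alpha_2+\alpha_3).
\]
These are the two bracketings of one sum of three roots. For a $2$-cocycle $\eta$, the cocycle identity on this sum reads
\[
\eta(\alpha_1\br\alpha_2)+\eta(\alpha_1+\alpha_2\br\alpha_3)
=\eta(\alpha_2\br\alpha_3)+\eta(\alpha_1\br\alpha_2+\alpha_3).
\]
Thus, if $\eta$ vanishes on the decompositions of the lower roots, it takes the same value on both decompositions of the highest root.
\end{Example}

The point is that this always happens. In any root system, \emph{any} two decompositions of a root into two positive roots are, up to the order of the summands, the two bracketings of a single sum of three nonnegative terms. Hence a symmetric cocycle that vanishes on one decomposition of each non-simple positive root vanishes on all of them. We may therefore run the recursion with arbitrary choices, and learn only afterwards that the choices did not matter.

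The proof in \cite[Section 6.1]{KLS} uses five properties of roots, three identities for cocycles, a case analysis of signs, and two inductions: one for the consistency of the recursion, and one to show that it integrates the cocycle. The proof below uses one property of roots, two identities and one induction. An extremal choice replaces the case analysis.

Several ingredients come from earlier work. We keep from \cite{KLS} the recursion, the idea of subtracting the resulting coboundary, and the use of identity \eqref{eq:flip} to pass from positive roots to all roots. Identity \eqref{eq:exchange} appears there in the cases where an outer term is a simple root, and inner products are expanded in \cite[Lemma 6.1]{KLS} much as they are here. Singling out one decomposition of each positive root is the classical method of extraspecial pairs for structure constants \cite[Section 4.2]{Carter}. Comparing two decompositions through a pair of summands at an acute angle is also the argument of \cite{Brouwer} for the connectedness of certain graphs attached to simply laced root systems. None of these results is assumed below.

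Section \ref{sec:cohomology} fixes the definitions. The whole proof is in Section \ref{sec:acyclicity}. The examples of Section \ref{sec:examples} describe its scope, and Section \ref{sec:conclusions} closes the paper.

\section{Root system cohomology in low degree}
\label{sec:cohomology}

Let $\roots$ be a root system in a Euclidean space with inner product $(\cdot\,,\cdot)$. That is, $\roots$ is a finite set of nonzero vectors such that, for all $\alpha,\gamma\in\roots$, the number $n=2(\alpha,\gamma)/(\gamma,\gamma)$ is an integer and $\alpha-n\gamma\in\roots$. In particular $\roots=-\roots$. We do not require $\roots$ to be reduced or irreducible. Put $\roots_0=\roots\cup\{0\}$.

Fix a linear form $\height$, the \emph{height}, that vanishes on no root. Its sign divides $\roots$ into positive roots $\roots^+$ and negative roots $\roots^-$. Every system of positive roots arises in this way, for instance from its usual height function. A \emph{decomposition} of $\rho\in\roots^+$ is an expression $\rho=\gamma+\delta$ with $\gamma,\delta\in\roots^+$; both summands are then lower than $\rho$. The positive roots without a decomposition are the \emph{simple} roots, and they form the set $\sroots$.

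We use the cochain complex of \cite[Sections 2 and 4]{KLS}. For $a,b,c\in\roots_0$, the pair $[a\br b]$ is a \emph{$2$-link} if $a+b\in\roots_0$, and the triple $[a\br b\br c]$ is a \emph{$3$-link} if $a+b$, $b+c$ and $a+b+c$ lie in $\roots_0$.

Let $M$ be an abelian group. A $1$-cochain is a map $\omega^1:\roots_0\to M$ with $\omega^1(0)=0$. A $2$-cochain is an $M$-valued function on the $2$-links that vanishes whenever an entry is $0$. The group $Z^2_+(\roots,M)$ of \emph{symmetric $2$-cocycles} consists of the $2$-cochains $\eta$ with $\eta(a\br b)=\eta(b\br a)$ on all $2$-links and
\begin{equation}
\label{eq:cocycle}
\eta(a\br b)+\eta(a+b\br c)=\eta(b\br c)+\eta(a\br b+c)
\end{equation}
on all $3$-links. The coboundary of a $1$-cochain,
\[
\dd^1\omega^1(a\br b)=\omega^1(a)+\omega^1(b)-\omega^1(a+b),
\]
belongs to $Z^2_+(\roots,M)$, since it makes both sides of \eqref{eq:cocycle} equal to $\omega^1(a)+\omega^1(b)+\omega^1(c)-\omega^1(a+b+c)$. The quotient of $Z^2_+(\roots,M)$ by the coboundaries is $H^2_+(\roots,M)$.

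\section{The group $H^2_+(\roots,M)$}

\subsection{Proof of acyclicity}
\label{sec:acyclicity}

Our only geometric input is the following standard fact (cf.~\cite[Section 9.4]{Humphreys}).

\begin{Lemma}
\label{lem:acute}
If $\alpha,\gamma\in\roots$ and $(\alpha,\gamma)>0$, then $\alpha-\gamma\in\roots_0$.
\end{Lemma}

\begin{proof}
We may assume $\alpha\ne\gamma$ and, since $\roots=-\roots$, that $|\alpha|\le|\gamma|$. Then $0<(\alpha,\gamma)<(\gamma,\gamma)$ by the Cauchy--Schwarz inequality. So the integer $2(\alpha,\gamma)/(\gamma,\gamma)$ is $1$, and $\alpha-\gamma\in\roots$.
\end{proof}

\begin{Lemma}
\label{lem:vanishing}
Suppose that $\eta\in Z^2_+(\roots,M)$ vanishes
\begin{enumerate}
\item[\textup{(a)}] on at least one decomposition of each $\rho\in\roots^+\setminus\sroots$, and
\item[\textup{(b)}] on $[\beta\br{-\beta}]$ for each $\beta\in\roots$.
\end{enumerate}
Then $\eta=0$.
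\end{Lemma}

\begin{proof}
\emph{Step 1: $\eta$ vanishes on every decomposition of every positive root $\rho$.}
We use induction on the height of $\rho$. By (a) it suffices to show that $\eta(\alpha\br\beta)=\eta(\gamma\br\delta)$ for any two decompositions $\rho=\alpha+\beta=\gamma+\delta$. We have
\[
0<(\rho,\rho)=(\alpha,\gamma)+(\alpha,\delta)+(\beta,\gamma)+(\beta,\delta).
\]
As $\eta$ is symmetric, we may order each pair so that $(\alpha,\gamma)>0$. Exchanging the two decompositions if necessary, we may also assume $\height\alpha\ge\height\gamma$. By Lemma \ref{lem:acute}, the vector $\eps=\alpha-\gamma=\delta-\beta$ is then a positive root or zero. Hence $[\gamma\br\eps\br\beta]$ is a $3$-link, on which \eqref{eq:cocycle} reads
\begin{equation}
\label{eq:exchange}
\eta(\gamma\br\eps)+\eta(\alpha\br\beta)=\eta(\eps\br\beta)+\eta(\gamma\br\delta).
\end{equation}
The two terms containing $\eps$ vanish, because either $\eps=0$, or $\gamma+\eps$ and $\eps+\beta$ are decompositions of the lower roots $\alpha$ and $\delta$. What remains is the required equality.

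\smallskip
\emph{Step 2: $\eta$ vanishes everywhere.}
If not, choose a link with $\eta(\alpha\br\beta)\ne0$ for which $\height(\alpha+\beta)$ is maximal. Its entries are nonzero, and by Step 1 one of them is negative; by symmetry, let it be $\beta$. On the $3$-link $[\alpha\br\beta\br{-\beta}]$, identity \eqref{eq:cocycle} and (b) give
\begin{equation}
\label{eq:flip}
\eta(\alpha\br\beta)+\eta(\alpha+\beta\br{-\beta})=\eta(\beta\br{-\beta})+\eta(\alpha\br 0)=0.
\end{equation}
So $\eta$ is nonzero on $[\alpha+\beta\br{-\beta}]$ too. The entries of this link add up to $\alpha$, which is higher than $\alpha+\beta$. This contradicts maximality.
\end{proof}

\begin{Theorem}
\label{thm:main}
Given $\omega^2_+\in Z^2_+(\roots,M)$, construct a $1$-cochain $\omega^1$ by the following rules.
\begin{enumerate}
\item Assign arbitrary elements of $M$ to the simple roots.
\item For each $\rho\in\roots^+\setminus\sroots$, in order of increasing height, pick any decomposition $\rho=\gamma+\delta$ and put
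$\omega^1(\rho)=\omega^1(\gamma)+\omega^1(\delta)-\omega^2_+(\gamma\br\delta)$.
\item For each $\beta\in\roots^-$, put $\omega^1(\beta)=\omega^2_+(\beta\br{-\beta})-\omega^1(-\beta)$.
\end{enumerate}
Then $\dd^1\omega^1=\omega^2_+$, and $\omega^1$ does not depend on the decompositions picked. Consequently $H^2_+(\roots,M)=0$.
\end{Theorem}

\begin{proof}
Rules 2 and 3 say that the symmetric cocycle $\eta=\omega^2_+-\dd^1\omega^1$ satisfies (a) and (b) of Lemma \ref{lem:vanishing}. Hence $\eta=0$. The equation in rule 2 therefore holds for \emph{all} decompositions, so any other choice of them reproduces the same $\omega^1$.
\end{proof}

\begin{Remark}
The statement of \cite[Theorem 6.4]{KLS} is the case in which $\roots$ is reduced, $M=R^k$ for a ring $R$, and $\gamma$ is taken to be simple in rule 2. Such a choice of $\gamma$ is always available. Indeed, repeated decomposition writes $\rho\in\roots^+\setminus\sroots$ as a sum of at least two simple roots. Since $(\rho,\rho)>0$, one of these summands $\gamma$ has $(\rho,\gamma)>0$. Then $\rho-\gamma$ lies in $\roots_0$ by Lemma \ref{lem:acute}, and it is positive because it is the sum of the other summands.
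\end{Remark}

\subsection{Two examples}
\label{sec:examples}

The proofs of Lemma \ref{lem:vanishing} and Theorem \ref{thm:main} use only that $\roots$ is finite, that $\roots=-\roots$, and the conclusion of Lemma \ref{lem:acute}. The first example takes advantage of this, and the second shows that the last property cannot be dropped.

\begin{Example}[Generalised root systems]
A generalised root system in the sense of Dimitrov and Fioresi \cite{DF} is a finite subset of a Euclidean space, containing $0$ and stable under negation, for which the conclusion of Lemma \ref{lem:acute} is one of the axioms. Theorem \ref{thm:main} thus holds for these systems with the same proof. This covers Kostant root systems, which need not be invariant under reflections.
\end{Example}

\begin{Example}[A symmetric set with $H^2_+\ne0$]
Let $u_1,u_2,u_3$ span a plane and have sum zero. Put $x_{ij}=u_i\otimes u_j$ and $\Psi=\{\pm x_{ij}\}$. Each row and each column of the array $(x_{ij})$ has sum zero, and together with its negatives it forms a hexagon.

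A sum of two tensors of rank one has rank two unless they share a factor up to a scalar. So the entries of any $2$-link of $\Psi$ lie in one hexagon, if they are nonzero. The same holds for a $3$-link $[a\br b\br c]$. This is clear if $a=-b$. Otherwise $b$ and $a+b$ lie in a unique hexagon, and $c$ belongs to it because it shares a row or a column with each of them.

Let $g(\pm x_{11})=\pm1$ and $g=0$ elsewhere. Define $\omega$ to be $\dd^1g$ on the links of the hexagon of the first row, and $0$ on all other links. As $\dd^1g$ vanishes on opposite pairs, $\omega$ is zero on the other five hexagons, and so $\omega\in Z^2_+(\Psi,\mathbb{Z})$. Suppose that $\omega=\dd^1f$. Then $f$ is odd, its sum along the first row is $\omega(x_{11}\br x_{12})=1$, and its sum along every other row and every column is $0$. Adding the nine values $f(x_{ij})$ by rows gives $1$, and adding them by columns gives $0$. Hence $H^2_+(\Psi,\mathbb{Z})\ne0$.
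\end{Example}

\section{Conclusions}
\label{sec:conclusions}

We have reduced the vanishing of $H^2_+(\roots,M)$ to two observations. Any two decompositions of a positive root are related by a single cocycle identity, and a highest link on which the normalised cocycle is nonzero must have positive entries. The integration procedure of \cite{KLS} follows, with the added freedom to use any decomposition at each step.

The argument makes essential use of subtraction in $M$. It therefore does not address the problem, raised in \cite{KLS}, of deciding which cocycles with nonnegative integer values have a model with nonnegative integer values.

\end{document}
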